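\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{definition}[prop]{Definition}
\newtheorem{theorem}[prop]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\wt}{\widetilde}

\title{All Characteristic Classes of Local Gauge Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The BRST differential of a local gauge theory in $d$ dimensions is an
evolutionary homological vector field. We classify its universal
cocycles with values in local tensors of any type, for every $d\geq1$
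and any number of fields. Unlike in finite dimensions, there are no
unstable classes. Three explicit series generate the cohomology
freely; in two of them the supertrace is replaced by a cocycle of the
Weyl algebra, which raises the degree by $2d$. Every nonzero class is
detected by an actual gauge theory. For Hamiltonian differentials the
same method gives Kontsevich's graph cohomology in all loop orders,
again for any number of fields.
\end{abstract}

\maketitle

\section{Introduction}

A gauge system is encoded in an odd vector field $Q$ with $Q^2=0$, its
BRST differential. Lyakhovich and Sharapov \cite{LS} proposed to study
such fields through their \emph{characteristic classes}: the
$Q$-cohomology classes of tensors that are built from the derivatives
of $Q$ and are closed by virtue of $Q^2=0$ alone. On a
finite-dimensional supermanifold the \emph{stable} classes, those
whose formulas make sense in all dimensions, were classified in
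\cite{LMS} and \cite{MS}. Apart from $Q$ itself, they are generated in
the flat case by three series,
\begin{equation}\label{old}
\mathrm{Str}\,Q_1^{2j-1},\qquad Q_2(X_1)\cdots Q_2(X_{n-1})X_n,\qquad
\mathrm{Str}\,Q_2(X_1)\cdots Q_2(X_n),
\end{equation}
called $A$, $B$ and $C$. Here $Q_k$ is the $k$th derivative of $Q$.

This classification leaves two difficulties. The first is that
physical gauge systems are field theories. There $Q_1$ and $Q_2(X)$
are differential operators, and the traces in \eqref{old} diverge. The
second is the restriction to stable classes. On a manifold of a given
dimension there are further classes. Already for $\R^N$, finding all
of them amounts to computing the cohomology of the Lie algebra of
formal vector fields with zero $1$-jet. This is known for $N=1$
\cite{Go} and in the stable range \cite{Fu}, but not in general.

In this paper we solve the classification problem for field theories,
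and it turns out that the second difficulty then disappears. Let the
fields depend on $d\geq1$ variables and take values in any nonzero
finite-dimensional superspace. We show that \emph{every characteristic
class is stable}, and that the algebra of characteristic classes is
freely generated by
\begin{equation}\label{new}
\begin{aligned}
A_j&=\tau_j(\Theta_1,\ldots,\Theta_1), &&\deg A_j=2d+2j-1,\\
B_n&=\Theta_2(X_1)\cdots\Theta_2(X_{n-1})X_n, &&\deg B_n=n-1,\\
C_n&=\tau\bigl(\Theta_2(X_1)\cdots\Theta_2(X_n),\Theta_1,\ldots,\Theta_1\bigr),
&&\deg C_n=2d+n.
\end{aligned}
\end{equation}
Here $j,n\geq 1$; the operator $\Theta_1$ is the linearization of $Q$
plus the space-time differential, $\Theta_2$ is the second variation
of $Q$, and $\tau$, $\tau_j$ are Hochschild and cyclic cocycles of the
algebra of differential operators. Permuting the arguments gives
$(n-1)!$ independent classes of each of the types $B_n$ and $C_n$. The
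classes are invariant under local field redefinitions, and each
nonzero combination of their products is nontrivial in some gauge
theory. For Hamiltonian $Q$, as in the BV and BFV formalisms, the
answer is the whole graph cohomology of Kontsevich, even for a single
fermion on the line. The precise statements are Theorems
\ref{stable}--\ref{invariance}.

The closest earlier results concern the limit of infinitely many
fields. Besides \cite{Fu,LMS,MS}, these are Kontsevich's theorem
\cite{Ko,CV}, the Feigin--Tsygan computation for infinite matrices of
differential operators \cite{FT}, and Dotsenko's theorem on
derivations of free algebras over augmented operads \cite{Do}. (The
operad of polydifferential operators has no augmentation.) Scalar
cocycles of the Lie algebra of differential operators, in the degrees
of our $A$-series, were studied by Shoikhet \cite{Sh}. An integral
formula for $\tau$ is due to Feigin, Felder and Shoikhet \cite{FFS}.

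With a fixed number of fields, invariant theory does not reduce the
problem to graphs, because the contractions of field indices are
linearly dependent. Our replacement for it is the uncertainty
principle. A contraction of two fields identifies their positions and
momenta as well as their indices. Different contractions can be
dependent only where two fields occupy the same point of phase space,
and no module over the Weyl algebra is supported on such a locus
(Lemma \ref{uncertainty}). This lets us filter the complex by
traceless tensors, as one does in stable representation theory
\cite{SS}. All layers but one are then contracted by inserting a
bivalent vertex, a device familiar from \cite{Ko,MS}.

We work with the field-theoretic version of the classifying space of
\cite[Sections 3, 4]{LMS}. Thus the fields are sections of a trivial
vector bundle over $\R^d$, and the concomitants are built from the
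variations of $Q$ of order at least one. We do not treat curved
connections, and the unstable problem for $d=0$ remains open.

\subsection*{Conventions and notation}
All vector spaces are real superspaces, and the sign rule is
understood. We fix $d\geq1$ and a finite-dimensional superspace
$V\neq0$. The Weyl algebra $\D$ is generated by $y^\mu$ and
$\partial_\mu=\partial/\partial y^\mu$, where $1\le\mu\le d$. For a
finite set $S$ we put $\D_S=\D^{\otimes S}$ and denote its generators
by $y_a,\partial_a$, $a\in S$, suppressing the index $\mu$. Their span
is a symplectic space with respect to the commutator. We filter $\D_S$
by the total degree in the generators, so that
$\mathrm{gr}\,\D_S=\R[y_a,p_a]$. The top exterior power of a space $Z$
is $\det Z$.

\section{The algebra of local concomitants}

Let $J=\R[y]\otimes V$, and let $J'$ be the span of the functionals
$u\mapsto\partial^\alpha u^i(0)$ on $J$. Denote by $L^k$ the space of
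evolutionary vector fields $u\mapsto P(u,\ldots,u)$, where $P$ is a
symmetric $k$-differential operator on $J$ with polynomial
coefficients. Then $L=\bigoplus_{k\geq1}L^k$ is a Lie algebra. It
acts, through its quotient $L^1$ of matrix differential operators, on
\[
T_{m,n}=J^{\otimes n}\otimes (J')^{\otimes m}.
\]
The Chevalley--Eilenberg complex $C_\bullet(L;T_{m,n})$ has two
gradings besides the degree. The \emph{weight} of $L^k$ is $k-1$. The
\emph{dimension} is $1$ for $y^\mu$ and $-1$ for $\partial_\mu$. Let
$\A_{m,n}$ be the dual complex, consisting of finite sums of cochains
homogeneous in all three gradings. The cup product makes
$\A=\bigoplus\A_{m,n}$ a differential tensor algebra, which we call
the \emph{algebra of local concomitants}. No covariance under $GL(V)$
or $GL_d$ is imposed.

Let $\Omega$ be the algebra of horizontal forms whose coefficients are
smooth functions of $x\in\R^d$ and of finitely many derivatives of a
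$V$-valued field $\phi$. A \emph{local gauge theory} is an odd
evolutionary vector field
$Q\phi^i=Q^i(x,\phi,\partial\phi,\ldots)$ with $Q^2=0$. Its local BRST
cohomology is computed by the differential $s=Q+dx^\mu D_\mu$, where
the $D_\mu$ are the total derivatives \cite{BBH}.

Let $s$ act diagonally on the jets of a pair of fields
$(\phi,\phi+u)$. Record the jets at $x$ as Taylor series $\phi(y)$ and
$u(y)$, and expand in powers of $u$. The diagonal action takes the form
$s+\Theta$, where $s$ acts on $(x,\phi)$ and
\begin{equation}\label{theta}
\Theta u=Q\bigl(x+y,\phi(y)+u(y),\ldots\bigr)
-Q\bigl(x+y,\phi(y),\ldots\bigr)+dx^\mu\partial_\mu u .
\end{equation}
The term $\Theta_k$ of degree $k$ in $u$ is a $k$-differential
operator of finite order with coefficients in $\Omega[[y]]$. We write
$\Theta_2(X)$ for the operator $\Theta_2(X,\cdot\,)$. Since the
diagonal action squares to zero,
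\begin{equation}\label{MC}
s\Theta+\tfrac12[\Theta,\Theta]=0 .
\end{equation}

A \emph{local tensor} of type $(m,n)$ is a linear map
$T_{m,n}\to\Omega$ which, for fixed arguments in $J'$, depends on
finitely many Taylor coefficients of the arguments in $J$. Local
tensors form a complex whose differential is $s$ plus the action of
$\Theta_1$. This is the sum of the Lie derivative along $Q$ and the
horizontal differential.

For $c\in\A_{m,n}$ of degree $k$, put
$c[Q]=c(\Theta,\ldots,\Theta)/k!$. The weight of $c$ restricts which
$\Theta_l$ occur. Once the arguments in $J'$ are fixed, the dimension
of $c$ then bounds the powers of $y$. Hence $c[Q]$ is a well-defined
local tensor, and by \eqref{MC} the map $c\mapsto c[Q]$ is a
homomorphism of differential algebras. The cocycles of $\A$ are exactly
the formulas that are closed as a consequence of \eqref{MC}. Allowing
an additional polynomial dependence on $x$ and $dx$ would tensor $\A$
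with the de Rham complex of $\R^d$ and would not change its cohomology.

\begin{definition}
The universal characteristic classes are the elements of $H(\A)$. The
characteristic classes of a local gauge theory are their images under
$c\mapsto c[Q]$.
\end{definition}

We call this setting case (E). In case (H), the space $V$ carries a
constant nondegenerate Poisson bracket $\omega$ of parity
$\varepsilon$, and $Q$ is Hamiltonian for the bracket
$\{\phi^i(x),\phi^j(x')\}=\omega^{ij}\delta(x-x')$. The values
$\varepsilon=0$ and $\varepsilon=1$ correspond to the BFV and BV
formalisms. Then $\Theta$ is Hamiltonian as well. In this case $L$ will
denote the subalgebra of Hamiltonian fields, that is, the Lie algebra
of polynomial local functionals of degree at least two in $u$, and we
take $m=0$. The two cases will be treated together, with
$\varepsilon=0$ in case (E).

\section{The graph complex}

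\subsection{Vertices and edges}
A \emph{configuration} $\Sigma$ is a finite set $S$ of half-edges,
partitioned into vertices. There are $n$ labelled univalent
\emph{sources} and $m$ labelled univalent \emph{sinks}, together called
\emph{legs}. The other vertices are \emph{internal} and have valency at
least two. In case (E) each half-edge has a type, incoming or outgoing.
Sources and internal vertices have exactly one outgoing half-edge, and
sinks have none. A \emph{pair} is a two-element subset of $S$, whose
elements must be of different types in case (E). A \emph{matching}
$\pi$ is a set of disjoint pairs, and $S\setminus\pi$ denotes the set
of half-edges that it leaves uncovered.

To each vertex $v$ we attach a Lagrangian space $\Lambda_v$ of linear
elements of $\D_v$ and the right module $\V_v=\D_v/\Lambda_v\D_v$.
If $v$ is not a sink, then
\[
\Lambda_v=\mathrm{span}\Bigl(y_a-y_b\ \ (a,b\in v),\quad
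\sum_{a\in v}\partial_a\Bigr).
\]
In this case $\V_v$ is the space of multilinear local functionals of
scalar fields $u_a$, $a\in v$, with generator $\int\prod_a u_a\,dy$.
For a sink $v=\{a\}$ we take $\Lambda_v=\mathrm{span}(y_a)$, and the
generator is the functional $u_a\mapsto u_a(0)$. Put
$\V(\Sigma)=\bigotimes_v\V_v$, where each internal factor is given
degree $1$ and parity $1+\varepsilon$.

To a pair $e=\{a,b\}$ we attach the Lagrangian space
$\Lambda_e=\mathrm{span}(y_a-y_b,\partial_a+\partial_b)$ and the left
module $\E_e=\D_e/\D_e\Lambda_e$, generated by $\delta(y_a-y_b)$. The
generator is given parity $\varepsilon$. In case (H) the transposition
of $a$ and $b$ multiplies it by $-(-1)^\varepsilon$, which is the
symmetry of $\omega$. We write $\E_\pi=\bigotimes_{e\in\pi}\E_e$.

A pair is \emph{contractible} if it joins two different internal
vertices, or a leg and a bivalent vertex. Deleting it and merging the
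two vertices gives a configuration $\Sigma/e$.

\begin{lemma}\label{merge}
For a contractible pair $e$, integration of the delta function gives an
isomorphism $\mu_e\colon\V(\Sigma)\otimes_{\D_e}\E_e\to\V(\Sigma/e)$,
and $\mathrm{Tor}^{\D_e}_i(\V(\Sigma),\E_e)=0$ for $i>0$.
\end{lemma}

\begin{proof}
Let $e=\{a,b\}$ with $a\in v$, $b\in w$ and $|v|\geq2$, and let $t$ be
the merged vertex. The Tor groups are computed by the Koszul complex
$\V_v\otimes\V_w\otimes\bigwedge\Lambda_e$. The module
$\mathrm{gr}(\V_v\otimes\V_w)$ is the ring of functions on the linear
space $\Lambda_v=\Lambda_w=0$. Since $|v|\geq2$, the coordinates
$y_a,p_a$ are independent on the first factor of this space. So
$y_a-y_b$, $p_a+p_b$ is a regular sequence, and its zero set projects
isomorphically onto the space $\Lambda_t=0$. Hence the higher Tor
groups vanish and $\mathrm{gr}\,\mathrm{Tor}_0=\mathrm{gr}\,\V_t$. As
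$\Lambda_t\subset\Lambda_v+\Lambda_w+\Lambda_e$, there is a map
$\V_t\to\mathrm{Tor}_0$ taking generator to generator. It is bijective
on the associated graded modules, and its inverse is $\mu_e$.
\end{proof}

If $e$ and then $f$ can be contracted, so can $f$ and then $e$. The
only case to check is a path consisting of a leg and two internal
vertices, where either order is allowed exactly when both vertices are
bivalent. We give the odd maps $\mu_e$ the signs of the
Chevalley--Eilenberg differential, as in the usual graph complexes
\cite{Ko,CV}. With these signs $\mu_e\mu_f=-\mu_f\mu_e$.

\subsection{Contraction systems}
\begin{definition}
A contraction system $\Phi$ assigns to each finite set $S$ of
half-edges a left $\D_S$-module $\Phi(S)$, and to each pair
$e\subset S$ a $\D_S$-linear map
\[
c_e\colon\Phi(S)\to\E_e\otimes\Phi(S\setminus e).
\]
These data are functorial in type-preserving bijections, and the maps
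for disjoint pairs commute. We write $c_\pi=\prod_{e\in\pi}c_e$.
\end{definition}

Each contraction system defines a complex
\begin{equation}\label{CPhi}
C(\Phi)=\bigoplus_{[\Sigma]}
\bigl(\V(\Sigma)\otimes_{\D_S}\Phi(S)\bigr)_{\mathrm{Aut}\,\Sigma},
\qquad \mathsf d=\sum_{e\ \mathrm{contractible}}\mu_e c_e .
\end{equation}
The direct sum is over isomorphism classes of configurations. The
differential preserves the weight $\sum(|v|-2)$, summed over the
internal vertices. We need three examples.

\emph{The system $\Phi_V$.} Let $W_a=V$ for an outgoing half-edge $a$,
and $W_a=V^*$ otherwise. Put
$\Phi_V(S)=\bigotimes_{a\in S}(\D\otimes W_a)$. The map $c_e$ is the
projection $\D_e\to\E_e$ times the pairing of $W_a$ with $W_b$, which
is the canonical pairing in case (E) and $\omega$ in case (H). An
evolutionary field $P$ is the same thing as the local functional
$\int\bar u_iP^i(u)\,dy$, linear in a conjugate field $\bar u$. In both
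cases, therefore, internal vertices carry elements of $L$, sources
carry elements of $J$, and sinks carry elements of $J'$. The bracket
and the action are the sums of all single contractions. Thus
\begin{equation}\label{CE}
C(\Phi_V)=C_\bullet(L;T_{m,n}).
\end{equation}

\emph{The stable system $\Phi_\st$.} Let $F_e$ be the free
$\D_e$-module on one generator with the same parity and symmetry as the
generator of $\E_e$. Put
$\Phi_\st(S)=\bigoplus_\pi\bigotimes_{e\in\pi}F_e$, where $\pi$ runs
over the matchings that cover $S$. The map $c_e$ kills the summands
with $e\notin\pi$ and applies $F_e\to\E_e$ to the others. The complex
$C(\Phi_\st)$ is spanned by graphs whose vertices $v$ are decorated
with elements of $\V_v$. It does not depend on $V$. Contracting the
field indices along all such matchings defines a morphism
\[
\mathrm{tr}\colon\Phi_V\to\Phi_\st .
\]
A cochain is called \emph{stable} if it is pulled back from
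$C(\Phi_\st)$ along this morphism.

\emph{The systems $I_N$.} Suppose that $N$ functorially assigns a
$\D_R$-module to each set $R$ of $r$ half-edges. Put
\[
I_N(S)=\bigoplus_{|S\setminus\pi|=r}\E_\pi\otimes N(S\setminus\pi),
\]
and let $c_e$ be the projection onto the summands with $e\in\pi$. For
$r=0$ and $N=\R$ we denote this system by $I$.

\subsection{The resolved complex}
Let $K\to\D$ be the Koszul resolution of $\D$ by free bimodules, with
$K_i=\D\otimes\bigwedge^i\R^{2d}\otimes\D$. For a left $\D_S$-module
$M$, the complex $\wt M=K^{\otimes S}\otimes_{\D_S}M$ is a bounded free
resolution of $M$. The complexes $\wt{\Phi(S)}$ again form a
contraction system: to contract $e$, apply the augmentation $K\to\D$ at
both half-edges of $e$, and then apply $c_e$. Let $\wt C(\Phi)$ be the
total complex that \eqref{CPhi} assigns to this system.

As a vector space, $\V(\Sigma)\otimes_{\D_S}\wt{\Phi(S)}$ equals
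$\V(\Sigma)\otimes(\bigwedge\R^{2d})^{\otimes S}\otimes\Phi(S)$. Hence
\emph{the functor $\wt C$ is exact}. Filtering by the number of
vertices shows that $\wt C(\Phi)\to C(\Phi)$ is a quasi-isomorphism
whenever all the modules $\Phi(S)$ are free. This applies to $\Phi_V$
and $\Phi_\st$.

\section{The cohomology of the graph complex}

\subsection{Independence of contractions}
A family $\varphi_e\in\E_e\otimes\Phi(S\setminus e)$, indexed by all
pairs $e\subset S$, is \emph{compatible} if
$c_f\varphi_e=c_e\varphi_f$ for all disjoint $e$ and $f$. We say that
$\Phi$ has the \emph{extension property} if every compatible family is
of the form $\varphi_e=c_e\varphi$ with $\varphi\in\Phi(S)$.

The systems $I_N$ have this property: the component of $\varphi$ at a
nonempty $\pi$ can be read off from any $\varphi_e$ with $e\in\pi$. The
property does not involve the module structure. Splitting $F_e\to\E_e$
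as a map of vector spaces turns $\Phi_\st$ into a direct sum of systems
of the form $I_N$, so $\Phi_\st$ has it too. The next lemma is the main
point of the proof. It is false for $d=0$.

\begin{lemma}\label{uncertainty}
The system $\Phi_V$ has the extension property.
\end{lemma}

\begin{proof}
We may extend the scalars to $\mathbb C$. We must show that the middle
cohomology $H$ of the complex
\begin{equation}\label{three}
\Phi_V(S)\longrightarrow\bigoplus_e\E_e\otimes\Phi_V(S\setminus e)
\longrightarrow\bigoplus_{|\pi|=2}\E_\pi\otimes\Phi_V(S\setminus\pi)
\end{equation}
vanishes. The terms are finitely generated $\D_S$-modules with good
filtrations induced from $\D_S$, and the maps preserve the filtrations.
So $\mathrm{gr}\,H$ is a subquotient of the middle cohomology of the
associated graded complex. The latter is a complex of coherent sheaves
on the space of tuples $z_a=(y_a,p_a)\in\mathbb C^{2d}$, $a\in S$. For
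$e=\{a,b\}$, the sheaf $\mathrm{gr}\,\E_e$ is the structure sheaf of
the subspace
\begin{equation}\label{locus}
y_a=y_b,\qquad p_a=-p_b .
\end{equation}

Consider a point at which the $z_a$ are pairwise distinct. The pairs
satisfying \eqref{locus} at this point are disjoint, since $\{a,b\}$
and $\{a,b'\}$ would force $z_b=z_{b'}$. They form a matching $\pi_0$.
Near the point, all summands involving a pair outside $\pi_0$ vanish.
What remains are the first three terms of the tensor product, over
$e\in\pi_0$, of the two-term complexes
\[
\mathrm{gr}\,\D_e\otimes W_a\otimes W_b\longrightarrow\mathrm{gr}\,\E_e ,
\]
tensored with $\mathrm{gr}\,\Phi_V(S\setminus\pi_0)$. These maps are
surjective because $V\neq0$, and they involve disjoint sets of
variables. By the K\"unneth formula the tensor product has no
cohomology in positive degrees.

It follows that the characteristic variety of $H$ lies in the union of
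the diagonals $z_a=z_b$, $a\neq b$. By the involutivity theorem
\cite{Ga}, the characteristic variety of a nonzero finitely generated
module over a Weyl algebra is nonempty and coisotropic. If $H\neq0$,
the tangent space at a smooth point of this variety is coisotropic and
lies in one of the diagonals, which is then coisotropic too. This is
impossible, since $y^1_a-y^1_b$ and $p_{a,1}-p_{b,1}$ vanish on the
diagonal and have Poisson bracket $\pm2$.
\end{proof}

For a contraction system $\Phi$, let $F^r\Phi(S)$ consist of the
$\varphi$ such that $c_\pi\varphi=0$ for all matchings $\pi$, including
the empty one, with $|S\setminus\pi|<r$. This is a decreasing
filtration by subsystems, with $F^0\Phi=\Phi$ and $F^r\Phi(S)=0$ for
$r>|S|$. For $|R|=r$, the module $N_r(R)=F^r\Phi(R)$ consists of the
elements killed by all contractions.

\begin{lemma}\label{layers}
If $\Phi$ has the extension property, then
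$F^r\Phi/F^{r+1}\Phi\cong I_{N_r}$.
\end{lemma}

\begin{proof}
The morphism $F^r\Phi\to I_{N_r}$ given by
$\varphi\mapsto(c_\pi\varphi)_{|S\setminus\pi|=r}$ has kernel
$F^{r+1}\Phi$. Let $(\varphi_\pi)$ be an element of $I_{N_r}(S)$, and
put $\varphi_\pi=0$ for all larger matchings. By descending induction
on $|\pi|$ we construct
$\varphi_\pi\in\E_\pi\otimes\Phi(S\setminus\pi)$ for the smaller
matchings, so that $c_e\varphi_\pi=\varphi_{\pi\cup\{e\}}$. At each
step the family $(\varphi_{\pi\cup\{e\}})_e$ is compatible, so the
extension property, tensored with $\E_\pi$, supplies $\varphi_\pi$. The
element $\varphi_\varnothing$ is the required preimage.
\end{proof}

\subsection{Graphs with loose ends}
The complex $\wt C(I_N)$ is a sum over graphs $\Gamma=(\Sigma,\pi)$
with $r$ loose half-edges. Filter it by the number of vertices. The
first page of the spectral sequence is the sum over graphs of the
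$\mathrm{Aut}\,\Gamma$-coinvariants of
\begin{equation}\label{tor}
U(\Gamma)=\mathrm{Tor}^{\D_S}_\bullet
\bigl(\V(\Sigma),\,\E_\pi\otimes N(S\setminus\pi)\bigr).
\end{equation}
Its differential is $\mathsf d_1=\sum\mathsf d_e$, where $e$ runs over
the contractible edges of $\Gamma$.

\emph{Each map $\mathsf d_e\colon U(\Gamma)\to U(\Gamma/e)$ is an
isomorphism.} Indeed, by Lemma \ref{merge} the map
$\V(\Sigma)\otimes_{\D_e}\wt\E_e\to\V(\Sigma/e)$ is a
quasi-isomorphism, and $\mathsf d_e$ is obtained by tensoring it with a
bounded complex of free $\D_{S\setminus e}$-modules.

\begin{lemma}\label{open}
For $r>0$ the complex $\wt C(I_N)$ is acyclic.
\end{lemma}

\begin{proof}
We may number the loose half-edges, since taking $S_r$-coinvariants is
exact. Given $\Gamma$, form a graph $\Gamma^+$ by adding a bivalent
vertex and joining it by a new edge $e$ to the first loose half-edge of
$\Gamma$. The other half-edge of the new vertex becomes the first loose
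half-edge of $\Gamma^+$. The edge $e$ is contractible,
$\Gamma^+/e=\Gamma$, and the two graphs have the same automorphisms.
Define $h=\mathsf d_e^{-1}\colon U(\Gamma)\to U(\Gamma^+)$.

The other contractible edges $f$ of $\Gamma^+$ are those of $\Gamma$,
and $\Gamma^+/f=(\Gamma/f)^+$. The relation
$\mathsf d_e\mathsf d_f=-\mathsf d_f\mathsf d_e$ gives
$\mathsf d_fh=-h\mathsf d_f$. Hence $\mathsf d_1h+h\mathsf d_1=1$, and
the second page vanishes. The spectral sequence lies in the first
quadrant, so it converges.
\end{proof}

\subsection{Closed graphs}
Now let $r=0$ and $N=\R$. The spaces
$\Lambda_\Sigma=\bigoplus_v\Lambda_v$ and
$\Lambda_\pi=\bigoplus_{e\in\pi}\Lambda_e$ are both Lagrangian. Put
$Z(\Gamma)=\Lambda_\Sigma\cap\Lambda_\pi$. An element
$\sum_a(\alpha_ay_a+\beta_a\partial_a)$ belongs to $Z(\Gamma)$ if and
only if two conditions hold. First, $\beta$ is constant on each
component of $\Gamma$ and vanishes at the sinks. Second, $\alpha$ is a
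flow along the edges, conserved at all vertices other than the sinks. A
component containing a sink is a tree with exactly one sink, so it
contributes nothing. If $\Gamma^\circ$ is the union of the other
components, then
\[
Z(\Gamma)=\R^d\otimes\bigl(H^0(\Gamma^\circ)\oplus H_1(\Gamma^\circ)\bigr).
\]

Let $o(\Gamma)$ be the line spanned by the product of the generators of
all the $\V_v$ and $\E_e$. In case (E) it is oriented by an ordering of
the internal vertices. In case (H) it is oriented by such an ordering
together with directions of the edges if $\varepsilon=0$, and by an
ordering of the edges if $\varepsilon=1$. Define
\[
\G_{m,n}=\bigoplus_{[\Gamma]}
\bigl(o(\Gamma)\otimes\det Z(\Gamma)\bigr)_{\mathrm{Aut}\,\Gamma},
\qquad
\deg\Gamma=\#\{\text{internal vertices}\}+\dim Z(\Gamma).
\]
The graphs may be disconnected and may have loops and multiple edges.
The differential is the sum of the contractions of all contractible
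edges.

\begin{lemma}\label{closed}
The homology of $\wt C(I)$ is isomorphic to that of $\G_{m,n}$.
\end{lemma}

\begin{proof}
The space $U(\Gamma)$ is the homology of the Koszul complex
$(\D_S/\Lambda_\Sigma\D_S)\otimes\bigwedge\Lambda_\pi$. Let
$k=\dim Z(\Gamma)$. Choose a symplectic basis $P_i,Y_i$,
$1\le i\le l$, such that the $P_i$ span $\Lambda_\Sigma$ and
$P_1,\ldots,P_k,Y_{k+1},\ldots,Y_l$ span $\Lambda_\pi$. The Koszul
complex becomes a tensor product of $l$ complexes
$\R[Y_i]\to\R[Y_i]$. The map is differentiation for $i\le k$ and
multiplication by $Y_i$ for $i>k$. Hence $U(\Gamma)$ is the line
$o(\Gamma)\otimes\det Z(\Gamma)$, placed in Tor degree $k$.

On the Koszul complexes, $\mathsf d_e$ takes the generator of
$\V(\Sigma)$ to that of $\V(\Sigma/e)$ and projects $\Lambda_\pi$ onto
$\Lambda_{\pi\setminus\{e\}}$. This projection restricts to the natural
isomorphism $Z(\Gamma)\to Z(\Gamma/e)$. So the first page of the
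spectral sequence is $\G_{m,n}$. Finally, $\wt C(I)$ splits according
to the value of $k$, and for each $k$ the first page has a single row.
\end{proof}

\begin{theorem}\label{stable}
Let $d\geq1$ and $V\neq0$. In both cases (E) and (H), the map
$\mathrm{tr}\colon C_\bullet(L;T_{m,n})\to C(\Phi_\st)$ is a
quasi-isomorphism, and
\[
H_\bullet(L;T_{m,n})\cong H_\bullet(\G_{m,n}).
\]
In particular, every universal cocycle is cohomologous to a stable one,
and there are no relations special to a given number of fields.
\end{theorem}

\begin{proof}
Let $\Phi$ be $\Phi_V$ or $\Phi_\st$. Both have the extension property,
and $\Phi(\varnothing)=\R$. By Lemma \ref{layers} we have
$\Phi/F^1\Phi=I$. By the same lemma, Lemma \ref{open} and the exactness
of $\wt C$, the complex $\wt C(F^1\Phi)$ has a filtration with acyclic
quotients. A configuration of weight $w$ with $v$ internal vertices has
$w+2v+m+n$ half-edges, so this filtration is finite in each weight and
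degree. Hence $\wt C(\Phi)\to\wt C(I)$ is a quasi-isomorphism.

The projection $\Phi_V\to I$ is the composition of $\mathrm{tr}$ with
the projection $\Phi_\st\to I$. Therefore $\mathrm{tr}$ induces a
quasi-isomorphism on $\wt C$, and so on $C$. It remains to use
\eqref{CE} and Lemma \ref{closed}.
\end{proof}

\subsection{The three series}\label{series}
Consider case (E). The complexes $C(\Phi_\st)$ and $\G$ are freely
generated by connected graphs under disjoint union. A connected graph
without a sink has exactly one cycle, and this cycle is directed. Its
space $Z(\Gamma)$ therefore has dimension $2d$ and a canonical
orientation. So $\G$ is the graph complex of finite-dimensional flat
$Q$-manifolds, with the degree raised by $2d$ for each cycle.

The homology of that complex is known \cite{Fu}, \cite[Section 5]{LMS},
\cite[Section 4.3]{MS}. After the shift, its connected part consists of
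\begin{itemize}
\item one class in each degree $2d+2j-1$, $j\geq1$, for graphs without
legs;
\item $(n-1)!$ classes of degree $n-1$ for graphs with $n\geq1$ sources
and a sink;
\item $(n-1)!$ classes of degree $2d+n$ for graphs with $n\geq1$
sources and no sink.
\end{itemize}
We now construct the same numbers of cocycles on the connected part of
$C(\Phi_\st)$.

\emph{The $A$-series.} Connected graphs without legs are polygons with
vertices decorated by $\D$. They span the cyclic complex of $\D$,
shifted by one. Filter the quotient of the cyclic complexes of $\D$ and
$\R$. The associated graded complex computes the reduced cyclic
homology of $\R[y,p]$. In degree $i>0$ this is the space of polynomial
$i$-forms modulo exact ones \cite[Theorem 3.2.5]{Lo}, which vanishes
for $i\geq2d$. Hence $HC_i(\R)\to HC_i(\D)$ is onto for $i\geq2d$. By
the list above, there is thus a cyclic cocycle $\tau_j$ of dimension
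zero, with $2d+2j-1$ arguments, such that $\tau_j(1,\ldots,1)=1$. It
defines the cocycle $A_j$.

\emph{The $B$-series.} Graphs with a vertex of valency at least four
span a subcomplex. For connected graphs with legs, the quotient splits
according to the \emph{core}, the graph obtained by erasing the
bivalent vertices. The bivalent vertices on an edge of the core form a
bar complex $\bigoplus_k\V_v\otimes\D^{\otimes k}\otimes\V_w$. It has a
chain map to $\V_v\otimes_\D\V_w$ which kills the terms with $k>0$; we
call this map \emph{collapsing} the edge. Take for the core a path from
the $n$th source to the sink, with the other sources attached to it in
one of the $(n-1)!$ possible orders. Collapsing all edges and composing
the decorations gives a number. This defines the cocycles $B_n$.

\emph{The $C$-series.} Take for the core a cycle with the $n$ sources
attached to it in one of the $(n-1)!$ cyclic orders. Collapse all edges
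except one edge of the cycle. The decorations of the trivalent vertices
and the sources compose to an element of $\D$, and we obtain a chain
map to the Hochschild complex $\bigoplus_k\D\otimes\D^{\otimes k}$. By
\cite{FFS}, there is a normalized Hochschild $2d$-cocycle $\tau$ of
dimension zero with
\begin{equation}\label{tau}
\tau\bigl(1\otimes
\mathrm{Alt}(\partial_1,\ldots,\partial_d,y^1,\ldots,y^d)\bigr)\neq0 .
\end{equation}
Here ``normalized'' means that $\tau$ vanishes if any argument after
the first equals $1$. Composing the chain map with $\tau$ defines the
cocycles $C_n$.

Extend $\tau$ and $\tau_j$ to matrix operators by taking the supertrace
of the product of the matrix factors. Up to signs and nonzero
constants, the values of our cocycles on $\Theta$ are then given by
\eqref{new}.

We can now state the classification.

\begin{theorem}\label{main}
In case (E), for all $d\geq1$ and $V\neq0$, the space $H(\A_{m,n})$ has
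the following basis. Partition the legs into blocks, each containing at
least one source and at most one sink. To a block with $k$ sources
assign one of the $(k-1)!$ cocycles $B_k$ if it contains a sink, and
one of the $(k-1)!$ cocycles $C_k$ if it does not. Multiply these
cocycles by each other and by a monomial $A_{j_1}\cdots A_{j_l}$ with
$j_1<\cdots<j_l$ and $l\geq0$.

Moreover, every nonzero linear combination of these products has a
nonzero cohomology class in some local gauge theory.
\end{theorem}

By Theorem \ref{stable}, the first assertion only requires that the
cocycles $A_j$, $B_n$, $C_n$ be linearly independent in cohomology. We
prove this, together with the second assertion, in Section
\ref{example}.

\begin{theorem}\label{ham}
In case (H), for all $d\geq1$ and $V\neq0$, the space $H(\A_{0,n})$ is
the cohomology of the complex of graphs with $n$ labelled legs and
internal vertices of valency at least two. A graph with $v$ internal
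vertices and Betti numbers $b_0,b_1$ has degree $v+d(b_0+b_1)$. If
$d+\varepsilon$ is odd, it is oriented by an ordering of the edges. If
$d+\varepsilon$ is even, it is oriented by an ordering of the vertices
and directions of the edges.
\end{theorem}

\begin{proof}
This is Theorem \ref{stable}. We have
$\det Z(\Gamma)\cong(\det H_0(\Gamma)\otimes\det H_1(\Gamma))^{\otimes d}$,
and the cellular chain complex of $\Gamma$ shows that tensoring with
$\det H_0\otimes\det H_1$ interchanges the two kinds of orientation;
see \cite{CV}.
\end{proof}

\begin{theorem}\label{invariance}
In case (E), the characteristic classes are invariant under all field
redefinitions $\phi'=F(x,\phi,\partial\phi,\ldots)$ that have an
inverse of the same form.
\end{theorem}

\begin{proof}
By Theorem \ref{stable} we may take a stable cocycle $c$. The
redefinition acts on the pairs $(\phi,\phi+u)$ by
$u\mapsto g(u)=F(\phi+u)-F(\phi)$. The series $g$ and its inverse
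consist of polydifferential operators of finite order over
$\Omega[[y]]$. The new element \eqref{theta}, expressed in the old
fields, is $\Theta^g$, where $s+\Theta^g$ is the conjugate of
$s+\Theta$ by $g$. The linear part of $g$ identifies the corresponding
complexes of local tensors.

Let $g_t$ be a smooth path of such series. Conjugating
$s+dt\,\partial_t+\Theta$ by $g_t$ gives a solution of \eqref{MC} for
the differential $s+dt\,\partial_t$. Evaluate $c$ on it, transport the
result back by the linear part of $g_t$, and integrate over $t$. As in
\cite[Theorem 2.1]{LMS}, this shows that the class of
$c(\Theta^{g_t})$ does not depend on $t$.

Substituting $(tx,t\phi)$ in the coefficients of $g$ joins it to a
series $g_0$ that is independent of $x$ and $\phi$. Since $c$ is
stable, its value on $\Theta$ is the restriction of its value on
$\Theta\oplus0$ for the space $V\oplus V$. Let $R_t$ be the rotation of
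$V\oplus V$ through the angle $t$. The path
$(g_0\times1)R_t(g_0^{-1}\times1)R_t^{-1}$, $0\le t\le\pi/2$, joins the
identity to $g_0\times g_0^{-1}$. The latter takes $\Theta\oplus0$ to
$\Theta^{g_0}\oplus0$, which proves the claim.
\end{proof}

\begin{rem}
Suppose that the fields are graded by ghost number. The $d$-form
component of $A_j[Q]$ has ghost number $d+2j-1\geq d+1$. So in case (E)
no universal scalar cocycle gives a nontrivial local functional of
ghost number $0$ or $1$. In particular the modular class
$\mathrm{Str}\,Q_1$, which is the one-loop anomaly when $d=0$
\cite{LMS}, has no universal local counterpart of the same ghost
number.
\end{rem}

\begin{rem}
For $V=\R$, the scalar part of Theorem \ref{main} says that the
cohomology of the Lie algebra $\D$ is the exterior algebra on the
$A_j$. The additional even generators in the conjecture of Feigin
recorded in \cite[Section 1.5]{Sh} do not occur. For $d=1$,
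$\varepsilon=0$ and $V=\R^{0|1}$, Theorem \ref{ham} and Willwacher's
theorem \cite{Wi} show that the Grothendieck--Teichm\"uller Lie algebra
occurs, as a graded space, in the cohomology of the local Hamiltonians
of one fermion.
\end{rem}

\subsection{Example}\label{example}
We finish the proof of Theorem \ref{main} using the ghosts of gravity
and Yang--Mills theory. Let $\mathfrak h$ be a finite-dimensional Lie
algebra, and let
$\mathfrak g=\mathrm{Der}\,\R[y]\ltimes\mathfrak h[y]$. Take
$V=\Pi(\R^d\oplus\mathfrak h)$, so that $J=\Pi\mathfrak g$, and let
$Q\phi=-\frac12[\phi,\phi]$. Setting $x=0$ and $dx=0$ maps the complex
of local tensors to the Chevalley--Eilenberg cochains of $\mathfrak g$.
Every cycle $z\in C_\bullet(\mathfrak g;T_{m,n})$ therefore defines a
linear functional on the cohomology of local tensors. Up to signs, its
value on $c[Q]$ is the value of $c$ on the cycle
\begin{equation}\label{cycle}
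\exp(q)\cdot\mathrm{ad}(z).
\end{equation}
Here $q\in L^2$ is the odd quadratic field given by the bracket of
$\mathfrak g$, and $\mathrm{ad}\colon\mathfrak g\to L^1$ is the adjoint
action. Only the term with $n-m$ factors $q$ has a nonzero trace, since
a closed graph has equally many incoming and outgoing half-edges.

Let $\mathcal H\subset H(C(\Phi_\st))$ be the span of the traces of the
cycles \eqref{cycle}, taken over all these theories and their finite
direct products. The trace of a product of chains that involve disjoint
sets of fields is the disjoint union of their traces. Hence
$\mathcal H$ is a subalgebra. We now evaluate the three series on it.
Take $\mathfrak h=\gl_N\ltimes\R^N$ with $N$ large, and let $E_{ij}$
and $e_i$ be the standard bases of $\gl_N$ and $\R^N$.

For $A_j$, take a cycle $z$ of $\gl_N$ of degree $2d+2j-1$ on which the
antisymmetrized trace in $\R^N$ is nonzero. It exists because this
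trace is a nontrivial cocycle for large $N$. The cocycle $A_j$ is
additive in the representation of $\gl_N$, and
$\tau_j(1,\ldots,1)=1$. So its values on $z$ for
$\mathfrak h=\gl_N\ltimes\R^N$ and for $\mathfrak h=\gl_N$ are
different, and $A_j$ does not vanish on $\mathcal H$.

For $B_n$, take the cycle of degree zero with constant arguments
$X_i=E_{i,i+1}$ for $i<n$ and $X_n=e_n$. At the sink, take the
coefficient of $e_1$ at $y=0$. Exactly one of the $(n-1)!$ cocycles
$B_n$ is nonzero on this cycle, and permuting $X_1,\ldots,X_{n-1}$
singles out each of the others.

For $C_n$, let $X_1,\ldots,X_n\in\gl_N$, let $\mathbf 1\in\gl_N$ be the
identity matrix, and put $y^0=1$. Consider the chain
\[
w=\sum_{i=0}^d(-1)^i
\bigl(y^0\mathbf 1\wedge\cdots\wedge\widehat{y^i\mathbf 1}\wedge\cdots
\wedge y^d\mathbf 1\bigr)\otimes y^iX_1\otimes X_2\otimes\cdots\otimes X_n .
\]
It is a cycle because $\mathbf 1$ is central in $\gl_N$. It is
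translation invariant because $y^0\wedge\cdots\wedge y^d$ is. Hence
$z=\partial_1\wedge\cdots\wedge\partial_d\wedge w$ is a cycle of degree
$2d$. All the operators that enter the value of $C_n$ on $z$ preserve
the flag $\R^N\subset\mathfrak h\subset\R^d\oplus\mathfrak h$. The only
nonzero diagonal block of $\mathrm{ad}(y^i\mathbf 1)$ is the one on
$\R^N$, so the supertrace reduces to that block. Up to a nonzero
constant, the value is
\[
\mathrm{tr}(X_1\cdots X_n)\sum_{i=0}^d(-1)^i\,
\tau\bigl(y^i\otimes\mathrm{Alt}(\partial_1,\ldots,\partial_d,
y^0,\ldots,\widehat{y^i},\ldots,y^d)\bigr).
\]
The terms with $i>0$ vanish because $\tau$ is normalized. The term with
$i=0$ is nonzero by \eqref{tau}. Now choose $X_i=E_{i,i+1}$, with
indices modulo $n$. The trace of the product is nonzero for exactly one
cyclic order. Permuting the $X_i$ thus singles out each of the $(n-1)!$
cocycles $C_n$.

The cocycles of the three series are therefore linearly independent on
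$\mathcal H$. By the dimension count in Section \ref{series}, they form
a basis of the cohomology of connected graphs. Their products then form
a basis of $H(\A)$, by Theorem \ref{stable} and the K\"unneth formula.
It also follows that $\mathcal H$ projects onto the homology of
connected graphs, which is the space of indecomposable elements of
$H(C(\Phi_\st))$. Being a subalgebra, $\mathcal H$ is the whole
homology. So every nonzero universal class is nonzero on one of the
cycles \eqref{cycle}, and hence in the corresponding gauge theory. This
completes the proof of Theorem \ref{main}.

\begin{thebibliography}{99}

\bibitem{BBH} G. Barnich, F. Brandt and M. Henneaux, \emph{Local BRST
cohomology in gauge theories}, Phys. Rep. \textbf{338} (2000),
439--569.

\bibitem{CV} J. Conant and K. Vogtmann, \emph{On a theorem of
Kontsevich}, Algebr. Geom. Topol. \textbf{3} (2003), 1167--1224.

\bibitem{Do} V. Dotsenko, \emph{Stable homology of Lie algebras of
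derivations and homotopy invariants of wheeled operads},
arXiv:2311.18594.

\bibitem{FFS} B. Feigin, G. Felder and B. Shoikhet, \emph{Hochschild
cohomology of the Weyl algebra and traces in deformation quantization},
Duke Math. J. \textbf{127} (2005), 487--517.

\bibitem{FT} B. L. Feigin and B. L. Tsygan, \emph{Riemann--Roch theorem
and Lie algebra cohomology}, Rend. Circ. Mat. Palermo (2) Suppl.
\textbf{21} (1989), 15--52.

\bibitem{Fu} D. B. Fuks, \emph{Stable cohomologies of a Lie algebra of
formal vector fields with tensor coefficients}, Funct. Anal. Appl.
\textbf{17} (1983), 295--301.

\bibitem{Ga} O. Gabber, \emph{The integrability of the characteristic
variety}, Amer. J. Math. \textbf{103} (1981), 445--468.

\bibitem{Go} L. V. Goncharova, \emph{The cohomologies of Lie algebras
of formal vector fields on the line}, Funct. Anal. Appl. \textbf{7}
(1973), 91--97.

\bibitem{Ko} M. Kontsevich, \emph{Formal (non)commutative symplectic
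geometry}, The Gelfand Mathematical Seminars 1990--1992, Birkh\"auser,
1993, 173--187.

\bibitem{Lo} J.-L. Loday, \emph{Cyclic Homology}, 2nd ed., Springer,
1998.

\bibitem{LMS} S. L. Lyakhovich, E. A. Mosman and A. A. Sharapov,
\emph{Characteristic classes of $Q$-manifolds: classification and
applications}, J. Geom. Phys. \textbf{60} (2010), 729--759;
arXiv:0906.0466.

\bibitem{LS} S. L. Lyakhovich and A. A. Sharapov, \emph{Characteristic
classes of gauge systems}, Nucl. Phys. B \textbf{703} (2004), 419--453.

\bibitem{MS} E. Mosman and A. Sharapov, \emph{All stable characteristic
classes of homological vector fields}, arXiv:1003.0542.

\bibitem{SS} S. V. Sam and A. Snowden, \emph{Stability patterns in
representation theory}, Forum Math. Sigma \textbf{3} (2015), e11.

\bibitem{Sh} B. Shoikhet, \emph{Cohomology of the Lie algebras of
differential operators: lifting formulas}, arXiv:q-alg/9712007.

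\bibitem{Wi} T. Willwacher, \emph{M. Kontsevich's graph complex and the
Grothendieck--Teichm\"uller Lie algebra}, Invent. Math. \textbf{200}
(2015), 671--760.

\end{thebibliography}
\end{document}
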